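\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Pants}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title[Asymptotic cut-points via laminations]{Asymptotic cut-points of the
mapping class group\\ and Teichm\"uller space via laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Behrstock's theorem that every point of every
asymptotic cone of the mapping class group, or of Teichm\"uller space with the
Weil--Petersson metric, is a global cut-point. It also shows that the limits
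of pseudo-Anosov axes form an $\R$--tree whose points are joined by unique
arcs in the cone. The proof is a compactness argument with geodesic
laminations and makes no use of the complex of curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of main results}

Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures,
where $3g+p-3\geq 1$. (The torus has the same mapping class group as the once
punctured torus, and the other excluded surfaces have finite mapping class
groups.) Outside a few cases of low complexity, neither the mapping class
group $\MCG(S)$ nor the Weil--Petersson metric is $\delta$--hyperbolic.
Behrstock discovered that their asymptotic cones nonetheless share a basic
feature with trees \cite[Theorem 7.1]{Beh}. Our purpose is to give an
elementary proof of his result.

\medskip\noindent
{\bf Theorem \ref{cutpoints}.}
{\sl Every point of every asymptotic cone of $\MCG(S)$ is a global cut-point.
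The same holds for the Teichm\"uller space of $S$ with the Weil--Petersson
metric.}
\medskip

In particular these cones are tree-graded in the sense of Dru\c{t}u and Sapir
\cite{DS}. The same argument gives the more precise statement which
accompanies this one in the introduction of \cite{Beh}.

\medskip\noindent
{\bf Theorem \ref{tree}.}
{\sl In each of these cones, the limits of pseudo-Anosov axes are bi-infinite
geodesics, infinitely many of them are distinct, and their union $F$ is an
isometrically embedded $\R$--tree. Any two distinct points of $F$ are joined
by exactly one arc in the cone, and this arc lies in $F$.}
\medskip

The original proof uses the hyperbolicity of the complex of curves and the
hierarchies of Masur and Minsky \cite{MM1,MM2}. Later treatments, such as
\cite{DR,BMM,ABD}, use their distance formula, and that of Dru\c{t}u, Mozes
and Sapir \cite{DMS} uses tight geodesics. For $\MCG(S)$, the most elementary
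earlier route we know starts from the note of Przytycki and Sisto \cite{PS},
which shows, for closed $S$, that the curve graph is hyperbolic and that
pseudo-Anosovs act on it as loxodromic WPD elements. Such elements lie in
virtually cyclic hyperbolically embedded subgroups \cite{DGO}, hence are Morse
\cite{Sis}, hence give cut-points \cite{DMS}. For the Weil--Petersson metric
there is a separate argument of Bestvina and Fujiwara
\cite[Proposition 8.1]{BF09}, based on negative curvature, geodesic convexity
and the existence of invariant geodesics.

The proof below needs only the classical theory of laminations on a fixed
hyperbolic surface. As in \cite{Beh}, Brock's theorem \cite{Bro} is used to
replace Teichm\"uller space by the pants graph.

\subsection{Methods}

Let $\lambda^\pm$ be the laminations of a pseudo-Anosov. The \emph{balance
time} of a measured lamination $\mu$ is, up to a constant factor,
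\[ t(\mu)=\log\frac{i(\mu,\lambda^-)}{i(\mu,\lambda^+)}. \]
By compactness, laminations which do not cross have balance times within a
constant $b$ of each other. If two sequences of mapping classes go to infinity
at distance $L$ from each other, they produce limiting laminations which both
fail to cross a third one. The limiting balance times thus differ by at most
$2b$, \emph{however large $L$ is}. Consequently, in the cone, $t$ becomes
locally constant off the axis, and this gives cut-points at once. The pants
graph is not locally finite and requires one more step: we use the geodesic
whose curves have least total length.

Several ingredients are borrowed. Looking for a map which is locally constant
off a line is Behrstock's strategy. Balance times appear in \cite{Min,MM1},
and a version for flat metrics is the tool with which \cite{PS} prove the WPD
property; Lemma~\ref{balance} and the argument of Section~\ref{mcgcase} are
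close relatives of their estimates. Passing to projective limits of curves
with bounded intersection number goes back to Kobayashi \cite{Kob} and Luo
(see \cite{MM1}), and was used by Bestvina and Fujiwara \cite{BF02}.
Untwisting part of a geodesic in the pants graph is a device of Irmer
\cite{Irm}, who applied it with the stability of axes already known.
Definition~\ref{coordinate} is a weak contraction property in the spirit of
\cite{ACGH,GS}. What we add is that the balance time has this property by
itself, in both spaces, so that no action on a $\delta$--hyperbolic space is
needed.

\subsection{Outline of subsequent sections}

Sections~\ref{bgcones} and~\ref{bgsurfaces} fix notation and recall standard
facts. Section~\ref{estimates} contains the main estimate, and
Section~\ref{cones} deduces the two theorems. Behrstock also shows that a
particular set $F_0$, defined by subsurface projections, is a tree with unique
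arcs \cite[Theorem 6.5]{Beh}. We recover this in Section~\ref{bounded}. That
section does quote Masur and Minsky, and nothing else depends on it. We do not
reprove the quadratic lower bound on divergence obtained in \cite{Beh}.

\section{Background I: Cones and arcs}\label{bgcones}

Graphs have edges of length one and are identified with their vertex sets. Fix
a non-principal ultrafilter $\omega$ and scaling constants $s_n\to\infty$. The
\emph{asymptotic cone} $X_\omega$ of a metric space $X$ with basepoint $o$
consists of the sequences at finite distance from the constant sequence $o$ in
the pseudo-metric $\lim_\omega d(x_n,y_n)/s_n$, with sequences at distance
zero identified. The \emph{limit} of subsets $A_n\subset X$ is the set of
points represented by sequences $a_n\in A_n$.

We use the following standard facts (see \cite{DS}). The cone of a connected
graph or a length space is geodesic. A quasi-isometry induces a bi-Lipschitz
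homeomorphism of cones, and a limit of uniform quasi-geodesics through $o$ is
a bi-Lipschitz copy of an interval. If a group acts on $X$ isometrically and
coboundedly, then $X_\omega$ is homogeneous, and letting the basepoint vary
with $n$ gives an isometric cone.

\begin{defn}
An arc in a geodesic space is a \emph{cut arc} if each of its interior points
separates its two endpoints in that space.
\end{defn}

A cut arc lies in every path joining its endpoints. It is therefore the only
arc joining them, and so it is a geodesic. Subarcs of cut arcs are cut arcs.

\begin{lem}\label{union}
In a geodesic space, let $F$ be a union of cut arcs with a common endpoint
$o$. Then any two distinct points of $F$ are joined by exactly one arc in the
space, and this arc is a geodesic contained in $F$. In particular $F$ is an
isometrically embedded $\R$--tree.
\end{lem}

\begin{proof}
Let $x,y\in F$. By uniqueness, the cut arcs $[o,x]$ and $[o,y]$ meet in an
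initial segment $[o,m]$, so $[x,m]\cup[m,y]$ is an arc in $F$. A point
strictly between $m$ and $x$ separates $x$ from $o$ and is not on $[o,y]$, so
it separates $x$ from $y$. The same goes for points strictly between $m$ and
$y$. Hence every path from $x$ to $y$, having closed image, contains this arc.
\end{proof}

\section{Background II: Surfaces and laminations}\label{bgsurfaces}

\subsection{Laminations}

Fix a complete hyperbolic metric of finite area on $S$. A \emph{curve} is a
simple closed geodesic, and a \emph{multicurve} is a nonempty union of
disjoint curves. Laminations are geodesic, compact and nonempty. To
\emph{cross} is to intersect transversely. We write $\ell$ for length and $i$
for intersection number. The following facts are classical; see
\cite{CEG,CB,FM,FLP,PH}.

\begin{enumerate}
\item[(L1)] Only finitely many curves have length below a given bound. Some
finite set of curves has finite stabilizer in $\MCG(S)$.

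\item[(L2)] On measured laminations, $\ell$ and $i$ are continuous and
homogeneous, and $i$ is $\MCG(S)$--invariant. We have $i(\mu,\nu)>0$ exactly
when the supports cross. The space $\PML=\{\mu:\ell(\mu)=1\}$ is compact. By a
\emph{projective limit} of $\mu_n$ we mean a limit of $\mu_n/\ell(\mu_n)$.

\item[(L3)] Pseudo-Anosov mapping classes exist. Each one, $\phi$, has
measured laminations $\lambda^\pm$ which cross each other and every curve,
with $\phi\lambda^\pm=\kappa^{\pm1}\lambda^\pm$ for some $\kappa>1$. If
$i(\mu,\lambda^+)=0$, then $\mu$ has the same support as $\lambda^+$, and
likewise for $\lambda^-$.

\item[(L4)] Every sequence of multicurves has a subsequence which converges,
together with its tangent lines, to a lamination in the Hausdorff topology.
This lamination contains the support of every projective limit of the
subsequence.

\item[(L5)] A measured lamination is a finite disjoint union of minimal
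components, and each component meets every pants decomposition. If a component
is not a curve, then a geodesic which crosses it does so at infinitely many
points.
\end{enumerate}

\subsection{The pants graph}

The vertices of the \emph{pants graph} $\Pants(S)$ are the pants
decompositions, that is, the maximal multicurves. An edge replaces one curve
by another which crosses it minimally, so adjacent vertices have intersection
number at most $2$. This graph is connected, and $\MCG(S)$ acts on it with
finitely many orbits of vertices.

\begin{thm}[Brock \cite{Bro}]\label{brock}
There is a coarsely $\MCG(S)$--equivariant quasi-isometry from $\Pants(S)$ to
Teichm\"uller space with the Weil--Petersson metric.
\end{thm}

\subsection{Collars}

A curve $\gamma$ has a \emph{collar}, an annular $r$--neighborhood which
misses every curve disjoint from $\gamma$ \cite[Chapter 4]{Bus}. A
\emph{strand} is a geodesic arc in the collar from one side to the other; we
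orient all strands from the same side. Its \emph{winding number} $w\in\R$ is
the signed length of its orthogonal projection to $\gamma$, divided by
$\ell(\gamma)$.

\begin{enumerate}
\item[(W1)] The length of a strand increases strictly with $|w|$, and its
angle with $\gamma$ tends to $0$ exactly when $|w|\to\infty$.
\item[(W2)] Strands with winding numbers $w,w'$ cross at least $|w-w'|-1$
times.
\end{enumerate}
Indeed, the length $s$ and angle $\theta$ satisfy
$\cosh s=\cosh^2r\cosh(w\ell(\gamma))+\sinh^2r$ and
$\sinh r=\sinh(s/2)\sin\theta$. For (W2), count the lifts of one strand whose
endpoints link those of a fixed lift of the other.

\section{Balance time estimates}\label{estimates}

\subsection{The balance time}

Fix a pseudo-Anosov $\phi$. For a measured lamination $\mu$ put
\[ t(\mu)=t_\phi(\mu)=\frac1{2\log\kappa}\,
   \log\frac{i(\mu,\lambda^-)}{i(\mu,\lambda^+)}\ \in[-\infty,+\infty]. \]
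By (L2) and (L3), this function is well defined, continuous, invariant under
scaling, and finite on multicurves. It equals $\pm\infty$ exactly when $\mu$
has the support of $\lambda^\pm$, and
\begin{equation}\label{shift}
t(\phi\mu)=t(\mu)+1.
\end{equation}

\begin{lem}\label{balance}
\begin{enumerate}
\item There is $b\geq0$ such that $t(\nu)\leq t(\mu)+b$ whenever
$i(\mu,\nu)=0$.
\item For each $k$, the difference $t(\nu)-t(\mu)$ is bounded over all
multicurves $\mu,\nu$ with $i(\mu,\nu)\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
If either part fails, then by \eqref{shift} there are pairs $\mu_n,\nu_n$ of
the kind in question with $t(\mu_n)\leq-n$ and $t(\nu_n)\geq n$. Pass to a
subsequence with projective limits $\mu,\nu$. These have the supports of
$\lambda^-$ and $\lambda^+$, so
\[ \lim_{n\to\infty}\frac{i(\mu_n,\nu_n)}{\ell(\mu_n)\ell(\nu_n)}
   =i(\mu,\nu)>0. \]
This is a contradiction: in (1) the numerators vanish, and in (2) they are
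bounded while the denominators tend to infinity by (L1).
\end{proof}

Now let $X$ be either a Cayley graph of $\MCG(S)$ for a finite generating set,
or $\Pants(S)$. On $\Pants(S)$ the function $t$ is already defined. On the
Cayley graph, fix a curve $\alpha$ and put $t(x)=t(x\alpha)$. In both cases
\eqref{shift} holds on $X$, and by Lemma~\ref{balance}(2) there is a constant
$c$ such that $t$ changes by at most $c$ along each edge. Put $B=2b+c+1$.

\begin{thm}[Balance time estimate]\label{key}
Let $L\in\N$, and let $x_n,y_n\in X$ satisfy
\[ d(x_n,y_n)=L,\qquad t(x_n)\leq-B,\qquad t(y_n)\geq B. \]
Then the sequence $x_n$ is bounded in $X$.
\end{thm}

The point is that $B$ does not depend on $L$. In both proofs we pass to
subsequences freely, and suppose for contradiction that $d(o,x_n)\to\infty$.

\subsection{Proof for the mapping class group}\label{mcgcase}

We may assume that $y_n=x_nh$ for a fixed $h$. By (L1) we may also assume that
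$\ell(x_n\beta)\to\infty$ for some curve $\beta$. Let $\lambda,\mu,\nu$ be
projective limits of $x_n\beta$, $x_n\alpha$, $y_n\alpha$. The numbers
\[ i(x_n\beta,x_n\alpha)=i(\beta,\alpha)\qquad\text{and}\qquad
   i(x_n\beta,y_n\alpha)=i(\beta,h\alpha) \]
are constant, and lengths of curves are bounded below, so
$i(\lambda,\mu)=i(\lambda,\nu)=0$. Lemma~\ref{balance}(1) now gives
\[ B\leq t(\nu)\leq t(\lambda)+b\leq t(\mu)+2b\leq -B+2b, \]
which is false. \qed

\subsection{Proof for the pants graph}

Among the geodesics $x_n=P^0_n,P^1_n,\dots,P^L_n=y_n$, choose one minimizing
$\sum_j\ell(P^j_n)$; this is possible by (L1). We may assume that each
sequence $P^j_n$ has a projective limit $\mu^j$ and a Hausdorff limit
$\Lambda^j$. Since $t$ changes sign along the geodesic, we may also assume
that $|t(P^m_n)|\leq c$ for a fixed index $m$. As $d(o,P^m_n)\to\infty$, we
have $\ell(P^m_n)\to\infty$. Let $\lambda\subset\Lambda^m$ be a minimal
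component of $\mu^m$.

It suffices to show that \emph{$\lambda$ lies in $\Lambda^0$ or in
$\Lambda^L$}. For then $\lambda$ crosses neither $\mu^m$ nor $\mu^j$, where
$j=0$ or $j=L$, and Lemma~\ref{balance}(1) gives $|t(\mu^j)|\leq c+2b<B$, a
contradiction.

\medskip\noindent
{\bf Case 1: $\lambda$ is not a curve.}
Suppose that $\lambda\subset\Lambda^j$ with $j<L$. If $\Lambda^{j+1}$ crossed
$\lambda$, it would do so at infinitely many points by (L5). Each of these
would be a limit of crossings of $P^j_n$ and $P^{j+1}_n$, whereas these cross
at most twice. On the other hand every $P^{j+1}_n$ meets $\lambda$, by (L5),
and so $\Lambda^{j+1}$ meets $\lambda$. Thus they share a leaf, and
$\lambda\subset\Lambda^{j+1}$ by minimality. By induction
$\lambda\subset\Lambda^L$.

\medskip\noindent
{\bf Case 2: $\lambda$ is a curve $\gamma$.}
We may assume that the set of indices $j$ for which $\gamma$ is not a
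component of $P^j_n$ is independent of $n$. This set contains $m$. Otherwise
$P^m_n$ would meet the collar only in $\gamma$, which has weight
$1/\ell(P^m_n)\to0$ after normalization, and $\gamma$ would not be in the
support of $\mu^m$. Let $J$ be the maximal interval of such indices which
contains $m$. For $j\in J$, the pants decomposition $P^j_n$ must cross
$\gamma$, so it contains a strand.

The angles at which $P^m_n$ crosses $\gamma$ tend to $0$, because $\gamma$ is
a leaf of the lamination $\Lambda^m$. By (W1) we may assume, after orienting
$\gamma$ suitably, that $P^m_n$ has a strand with winding number tending to
$+\infty$. By (W2), winding numbers of strands in equal or adjacent vertices
differ by at most $3$. So for every $j\in J$ the winding numbers of all
strands of $P^j_n$ tend to $+\infty$, uniformly. In particular
$\gamma\subset\Lambda^j$ for every $j\in J$, by (W1).

It remains to see that $J$ contains $0$ or $L$. If not, the vertices just
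before and just after $J$ contain $\gamma$, and so they are fixed by the Dehn
twist about $\gamma$. Applying the twist to the vertices $P^j_n$ with $j\in J$
therefore gives another geodesic from $x_n$ to $y_n$. Choose the direction of
the twist which lowers winding numbers. The image of $P^j_n$ is then
represented by replacing each strand by the one with the same endpoints and
winding number smaller by $1$. For large $n$ this shortens every $P^j_n$ with
$j\in J$, by (W1), contrary to the choice of geodesic. \qed

\section{Cut-points and trees in the asymptotic cones}\label{cones}

\begin{defn}\label{coordinate}
Let $A$ be a subset of a connected graph $X$, let $C>0$, and let
$R\colon\N\to\N$. A function $t\colon X\to\R$ is a \emph{$(C,R)$--coordinate
along $A$} if
\begin{enumerate}
\item $|t(x)-t(y)|\leq C\,d(x,y)$ for all $x,y\in X$;
\item $d(a,a')\leq C\,|t(a)-t(a')|+C$ for all $a,a'\in A$;
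\item $|t(x)-t(y)|\leq C$ whenever $d(x,y)\leq L$ and $d(x,A)\geq R(L)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{criterion}
Suppose that $o\in A_n\subset X$ and that $t_n$ is a $(C,R)$--coordinate along
$A_n$, with $C$ and $R$ independent of $n$. Then every arc in the limit
$A_\omega$ of the $A_n$ is a cut arc of $X_\omega$.
\end{lem}

\begin{proof}
Put $\tau(x)=\lim_\omega(t_n(x_n)-t_n(o))/s_n$. By (1) this is a well defined
continuous function on $X_\omega$, and by (2) it is injective on $A_\omega$.

It is also locally constant off the closed set $A_\omega$. To see this, let
$d(x,y)<d(x,A_\omega)$ and fix $L\geq1$. For $\omega$--almost every $n$, a
geodesic from $x_n$ to $y_n$ stays at least $R(L)$ from $A_n$. Cutting it into
pieces of length at most $L$ and applying (3) gives
\[ |t_n(x_n)-t_n(y_n)|\leq C\bigl(d(x_n,y_n)/L+1\bigr). \]
Hence $|\tau(x)-\tau(y)|\leq C\,d(x,y)/L$ for every $L$, and $\tau(x)=\tau(y)$.

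Now let $q$ be an interior point of an arc in $A_\omega$. Any other point
where $\tau$ takes the value $\tau(q)$ lies off $A_\omega$, so $\tau$ is
constant near it. Thus $\{\tau>\tau(q)\}$ is both open and closed in
$X_\omega\setminus\{q\}$. Since $\tau$ is strictly monotone along the arc,
this set contains exactly one of the endpoints.
\end{proof}

For a pseudo-Anosov $\phi$, let $A_\phi\subset X_\omega$ be the limit of the
orbit $\langle\phi\rangle o$. This is also the limit of any axis or quasi-axis
of $\phi$.

\begin{prop}\label{line}
Let $X$ be $\MCG(S)$, or $\Pants(S)$, or Teichm\"uller space with the
Weil--Petersson metric. Then $A_\phi$ is a bi-Lipschitz line through $o$, and
every arc in it is a cut arc.
\end{prop}

\begin{proof}
Homeomorphisms preserve cut arcs, so by Theorem~\ref{brock} it is enough to
treat the two graphs. The balance time satisfies condition (1) of
Definition~\ref{coordinate}, and
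\[ |j-k|=|t(\phi^jo)-t(\phi^ko)|\leq c\,d(\phi^jo,\phi^ko)
   \leq c\,d(o,\phi o)\,|j-k|. \]
So $A=\langle\phi\rangle o$ is a quasi-geodesic and (2) holds. Suppose that
for some $L$ no value of $R(L)$ makes (3) true with $C=2B+1$. Then there are
pairs $x_n,y_n$, at a constant distance from each other, with
$t(y_n)-t(x_n)>2B+1$ and $d(x_n,A)\to\infty$. Applying powers of $\phi$, which
preserve $A$, we can arrange that $t(x_n)\leq-B$ and $t(y_n)\geq B$. This
contradicts Theorem~\ref{key}. Hence $t$ is a coordinate along $A$, and
Lemma~\ref{criterion} applies.
\end{proof}

\begin{thm}\label{cutpoints}
Every point of every asymptotic cone of $\MCG(S)$ is a global cut-point. The
same holds for the Teichm\"uller space of $S$ with the Weil--Petersson metric.
\end{thm}

\begin{proof}
The points of $A_\phi$ are cut-points by Proposition~\ref{line}, and the cone
is homogeneous because $\MCG(S)$ acts coboundedly.
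\end{proof}

\begin{thm}\label{tree}
In each of these cones, the $A_\phi$ are bi-infinite geodesics, infinitely
many of them are distinct, and their union $F$ is an isometrically embedded
$\R$--tree. Any two distinct points of $F$ are joined by exactly one arc in
the cone, and this arc lies in $F$.
\end{thm}

\begin{proof}
Proposition~\ref{line} and Lemma~\ref{union} give everything except that there
are infinitely many lines. Suppose that both laminations of a pseudo-Anosov
$\psi$ cross both of those of $\phi$. By \eqref{shift}, the
$\langle\psi\rangle$--orbit of a multicurve accumulates in $\PML$ only where
$t_\psi=\pm\infty$, and $t_\phi$ is finite at such points. So $t_\phi$ is
bounded on $\langle\psi\rangle o$. It follows that
$d(\phi^jo,\langle\psi\rangle o)\geq|j|/c-O(1)$, and hence
$A_\phi\cap A_\psi=\{o\}$.

Let $T$ be the Dehn twist about a curve $\gamma$. The laminations
$T^k\lambda^\pm$ converge projectively to $\gamma$, so they cross both
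$\lambda^+$ and $\lambda^-$ for all $k\geq N$, say. The previous paragraph
thus applies to any two of the conjugates $T^{jN}\phi T^{-jN}$, $j\in\N$.
\end{proof}

\section{The strongly bounded subset}\label{bounded}

In this section $X$ is either $\Pants(S)$ or the marking graph of \cite{MM2},
which is quasi-isometric to $\MCG(S)$. Let $Y$ range over the essential
subsurfaces of $S$ other than pairs of pants, omitting annuli when
$X=\Pants(S)$. Write $d_Y(x,y)$ for the diameter of the union of the
projections of $x$ and $y$ to the curve graph $\CC(Y)$. For each $x\in X$
choose a pants curve $\bar x\in\CC(S)$ of $x$.

Call a pair $x,y$ \emph{$D$--bounded} if $d_Y(x,y)\leq D$ for all $Y\neq S$.
The \emph{strongly bounded subset} $F_0\subset X_\omega$ consists of the
points represented by a sequence $x_n$ such that the pairs $o,x_n$ are all
$D$--bounded for some $D$. (In \cite{Beh} the bound is placed on distances in
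the marking graphs of proper subsurfaces. By the distance formula this is the
same condition.)

We quote four results of Masur and Minsky \cite{MM1,MM2}; see also the summary
in \cite[Section 2]{BMM}. The constant $M$ depends only on $S$.
\begin{enumerate}
\item[(M1)] The graph $\CC(S)$ is $\delta$--hyperbolic, and
$d_Y(x,y)\leq M\,d(x,y)+M$ for all $Y$.
\item[(M2)] If $Y\neq S$ and some geodesic $[\bar x,\bar y]$ in $\CC(S)$ has
distance greater than $1$ from $\partial Y$, then $d_Y(x,y)\leq M$.
\item[(M3)] For each $D$ there is $K$ such that $d(x,y)\leq K\,d_S(x,y)+K$ for
all $D$--bounded pairs. (This is a special case of the distance formula.)
\item[(M4)] Any $x,y\in X$ are joined by an $(M,M)$--quasi-geodesic edge path
whose vertices $a,a'$ all satisfy $d_Y(a,a')\leq M\,d_Y(x,y)+M$ for all $Y$.
\end{enumerate}

\begin{thm}
Any two distinct points of $F_0$ are joined by exactly one arc in $X_\omega$,
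and this arc lies in $F_0$. Thus $F_0$ is a convex $\R$--tree, and it meets
each bi-Lipschitz flat of rank at least two in at most one point.
\end{thm}

\begin{proof}
Let $o,x$ be $D$--bounded, and join them by a path $A=(a_k)$ as in (M4). All
constants below depend only on $S$ and $D$. By (M1), (M3) and (M4), the curves
$\bar a_k$ form a quasi-geodesic in $\CC(S)$. For $z\in X$ let $t(z)$ be an
index $k$ for which $\bar a_k$ is closest to $\bar z$. Closest point
projection to a quasi-geodesic in a hyperbolic space is coarsely Lipschitz,
and $|t(a_k)-k|$ is bounded, so conditions (1) and (2) of
Definition~\ref{coordinate} hold.

For (3) we follow an argument of Sisto \cite[Section 5]{Sis}. Let
$d(z,z')\leq L$, and put $a=a_{t(z)}$ and $a'=a_{t(z')}$. Suppose that
$|t(z)-t(z')|$ exceeds a large constant, independent of $L$. By hyperbolicity,
the geodesics $[\bar z,\bar a]$ and $[\bar z',\bar a']$ are then more than $3$
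apart, and $[\bar z,\bar z']$ passes uniformly close to $\bar a$. The second
fact bounds $d_S(z,a)$ in terms of $L$. The first, with (M2), shows that each
$Y\neq S$ has $d_Y(z,a)\leq M$ or $d_Y(z',a')\leq M$. In the latter case
\[ d_Y(z,a)\leq d_Y(z,z')+d_Y(z',a')+d_Y(a',a)\leq M(L+D+3). \]
So (M3) bounds $d(z,a)$ in terms of $L$, which is (3).

Now apply this to the terms of a sequence representing a point
$x\in F_0\setminus\{o\}$. The paths limit to an arc from $o$ to $x$, which is
a cut arc by Lemma~\ref{criterion} and lies in $F_0$ by (M4).
Lemma~\ref{union} gives the claims about arcs. The claim about flats follows,
since two points of such a flat are joined in it by more than one arc.
\end{proof}

Since cut arcs are preserved by homeomorphisms, the same conclusions hold in
the cones of $\MCG(S)$ and of the Weil--Petersson metric.

\end{document}
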